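\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Gradient absorption beyond natural growth]{Parabolic and elliptic equations with absorbing gradient terms and $L^1$ data beyond natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

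\begin{document}

\begin{abstract}
We study equations with an absorbing first order term and integrable data, modelled on
$$
u_t-\Delta u+u^\sigma|\D u|^q=f(t,x)\quad\mbox{in }(0,T)\times\rn,
$$
where $N\ge2$, $\sigma\ge0$, $0\le f\in L^1(0,T;L^1_\loc(\rn))$, and $q>2$ is above natural growth. Weak solutions are shown to exist for every $q$ and $N$. We then ask whether limits of smooth solutions, under $L^1$ convergence of the data, solve the equation. They do if $q>N$, also for the $p$-Laplacian, and they need not if $2<q<N$. For the stationary equation this stability holds if and only if $q^2/(q-1)\ge N-1$. In particular it holds for all $q$ exactly when $N\le5$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Cauchy problems of the form
\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_pu+u^\sigma|\D u|^q=f(t,x)&\mbox{in }(0,T)\times\rn,\\
u(0,x)=u_0(x)&\mbox{in }\rn,
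\end{cases}
\end{equation}
where $N\ge2$, $p>1$, $\sigma\ge0$, the data are nonnegative, $f$ is only locally integrable, and nothing is prescribed at infinity. We also treat the stationary equation
\begin{equation}\label{stat}
-\Delta u+\lambda u+u^\sigma|\D u|^q=f(x),\qquad\lambda\ge0 .
\end{equation}
The choice $\sigma=1$ is the model of Leonori and Petitta \cite{LP}, and $\sigma=0$ is the viscous Hamilton--Jacobi equation.

\medskip

Since the work of Brezis \cite{Br} it is known that a strong absorption produces local estimates, and hence solutions for data with arbitrary growth. For absorptions depending on the gradient, the theory in bounded domains goes back to \cite{BBM}, \cite{BG} and \cite{Po}. It was localized in \cite{Le} for elliptic equations and in \cite{LP} for parabolic ones.

All these papers assume \emph{natural growth}, that is $q\le p$. The reason lies in the passage to the limit in the lower order term $g_n$ of an approximating sequence $u_n$. Where $u_n$ is large, $g_n$ is controlled by the datum. Where $u_n$ is bounded, it is controlled by $|\D u_n|^p$, which is compact by the monotonicity of the operator. If $q>p$ the second argument is lost, and one only knows that the limit solves the equation with datum $f-\mu$, for some measure $\mu\ge0$.

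\medskip

For $q>p=2$ the results we know of require much more of $f$. Lions \cite{Li} allowed any growth for Lipschitz data. The recent maximal regularity theory needs $f\in L^m$, with $m>N/q'$ in the elliptic case \cite{CG1} and $m>(N+2)/q'$ in the parabolic case \cite{CG2}, \cite{Ci}. The endpoints have been reached in \cite{Ko} and \cite{KZ}. For first order equations, compactness of the Hamiltonian is proved in \cite{CPT} when $0\le f\in L^m$ with $m>1+N/q$. Rough initial data with $f=0$ are treated in \cite{BD}. For less integrable sources, which occur in mean field games, one works with subsolutions \cite{CGPT}.

\medskip

We address two questions for $f\in L^1$. The first is existence. For $p=2$ we prove that \eqref{model} and \eqref{stat} have weak solutions \emph{for every $q>2$, in every dimension}. The proof also shows that weak solutions are far from unique. This leads to the second question, which is the heart of \cite{BG}, \cite{Po} and \cite{LP}: is the equation \emph{stable}, in the sense that the measure $\mu$ always vanishes? For $p=2<q$ the answer depends on the dimension:
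\begin{center}
\medskip
\begin{tabular}{l|c|c}
 & stable & not stable\\ \hline
parabolic equation & $q>N$ & $q<N$\\
stationary equation & $q+q'\ge N-1$ & $q+q'<N-1$
\end{tabular}
\medskip
\end{center}
Since $q+q'>4$, the stationary equation is stable for all $q$ if and only if $N\le5$. For $N=6$ stability fails exactly for $2<q<(5+\sqrt5)/2$. The positive parabolic result holds for every $p>1$.

Some cases remain open. We do not decide the parabolic borderline $q=N\ge3$, nor the range $p<q\le N$ when $p\ne2$. The sign of $f$ is used throughout. Recall that for $\sigma=0$ and $f\le0$ the gradient term acts as a source, and general $L^1$ data are not admissible \cite{AP}.

\medskip

Our main tool is to replace the usual truncation of $u$ by its lower $K$-Lipschitz envelope. This is a one-sided relative of the Lipschitz truncation of Acerbi and Fusco \cite{AF}, and we select the level $K$ by the pigeonhole argument used in \cite{DMS}. Like every inf-convolution, the envelope preserves supersolutions. The difficulty is to show that it changes $u$ only on a small set. If $q>N$ this follows from Morrey's inequality.

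In the stationary case the equation itself supplies a one-sided Morrey inequality for lower exponents. Heuristically, a supersolution has no isolated pits, and a valley of width $\delta$ must descend with slope $\delta^{1-q'}$. Over a unit length its walls then contribute $\delta^{N-1-q-q'}$ to $\int|\D u|^q$. The proof combines the sliding paraboloids of \cite{Sa}, a growth argument in the spirit of Domar \cite{Do}, and the Sobolev inequality on spheres, as in \cite{BS}. The counterexamples are trees of such valleys. Finally, the existence theorem is an iteration on subsolutions of convex integration type (compare \cite{DS}), whose single step imitates the ``strange term'' of Cioranescu and Murat \cite{CM}.

\section{Assumptions and statement of the main results}

From now on $q>p>1$, $q'=q/(q-1)$ and $g[u]=u^\sigma|\D u|^q$, with $u^0=1$.

\begin{definition}\label{weak}
A function $u\ge0$ is a \emph{weak solution} of the equation in \eqref{model}, in an open set, if $u$ and $|\D u|$ belong to $L^p_\loc$, $g[u]\in L^1_\loc$, and the equation holds in the sense of distributions. For the Cauchy problem we require these integrability properties on every $(0,T)\times B_R$, together with $u\in C([0,T];L^1_\loc(\rn))$ and $u(0)=u_0$. Weak solutions of \eqref{stat} are defined likewise, with $p=2$.
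\end{definition}

These solutions have locally finite energy. By the integration by parts formula \cite[Lemma 3.4]{LP} they are renormalized solutions in the sense of \cite[Definition 2.2]{LP}.

\begin{theorem}\label{exist}
Let $p=2$, $q>2$ and $\sigma\ge0$.
\begin{enumerate}
\item[$(i)$] Problem \eqref{model} has a weak solution whenever $0\le f\in L^1(0,T;L^1_\loc(\rn))$ and $0\le u_0\in W^{1,\infty}(\rn)$.
\item[$(ii)$] If $\Omega$ is a smooth bounded domain and $0\le f\in L^1(\Omega)$, then \eqref{stat} has a weak solution $u\in H^1_0(\Omega)$ with $g[u]\in L^1(\Omega)$.
\end{enumerate}
Unless the data vanish identically, there are infinitely many such solutions.
\end{theorem}

Our local estimate concerns the more general equation
\begin{equation}\label{eq}
u_t-\dive a(\D u)+g=f\quad\mbox{in an open set }Q\subset\re\times\rn .
\end{equation}
Here $a:\rn\to\rn$ is continuous and monotone, and for some $\Lambda\ge1$
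\begin{equation}\label{a}
a(\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p-\Lambda,\qquad|a(\xi)|\le\Lambda(1+|\xi|^{p-1}).
\end{equation}
The terms $f$ and $g$ are measurable functions such that
\begin{equation}\label{g}
f\ge0,\qquad\Lambda^{-1}u^\sigma|\D u|^q\le g\le\Lambda u^\sigma|\D u|^q .
\end{equation}
Thus no convexity or continuity is asked of the absorption. A distributional solution $u\ge0$ of \eqref{eq} is called \emph{regular} if $u$ and $\D u$ are continuous and $f\in L^\infty_\loc$. For stationary equations, regular means nonnegative and $C^2$.

\begin{definition}
The equation in \eqref{model}, or equation \eqref{stat}, is \emph{stable} if the following holds in every open set. Whenever $u_n$ are regular solutions with data $f_n\ge0$, and $u_n\to u$, $f_n\to f$ in $L^1_\loc$, the function $u$ is a weak solution with datum $f$.
\end{definition}

\begin{theorem}\label{estimate}
Let $q>\max\{p,N\}$ and assume \eqref{a}, \eqref{g}. Let $u$ be a regular solution of \eqref{eq} with $\int_Q(u+f)\le M$, and set $\omega_f(s)=\sup\{\int_Af:A\subset Q,\ |A|\le s\}$. Then, for $Q'\Subset Q$ and $L\ge2$,
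\begin{equation}\label{main}
\int_{Q'\cap\{\max(u,|\D u|)>L\}}g\ \le\ \omega_f(CL^{-p/2})+\frac{C}{\log L},
\end{equation}
where $C$ depends only on $N,p,q,\sigma,\Lambda,M,Q'$ and $Q$.
\end{theorem}

\begin{theorem}\label{parab}
Let $q>\max\{p,N\}$. Then the equation in \eqref{model} is stable. Moreover, if $0\le f\in L^1(0,T;L^1_\loc(\rn))$ and $0\le u_0\in C(\rn)$, then \eqref{model} has a weak solution which is the limit in $C([0,T];L^1_\loc(\rn))$ of classical solutions of regularized problems.
\end{theorem}

In the stationary case the admissible range is larger.

\begin{theorem}\label{ell}
Let $q>2$ and $q+q'\ge N-1$. Let $0\le u_n\in C^2(\Omega)$ be bounded in $L^1_\loc(\Omega)$ and solve
$$
-\Delta u_n+\lambda_nu_n+g_n=f_n,\qquad0\le\lambda_n\le\Lambda,
$$
where $u_n,g_n,f_n$ satisfy \eqref{g}. If $\{f_n\}$ is locally equiintegrable, so is $\{g_n\}$. Consequently \eqref{stat} is stable, and the problem in Theorem \ref{exist}$(ii)$ has a solution which is a limit of classical solutions of regularized problems.
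\end{theorem}

Both thresholds are optimal.

\begin{theorem}\label{sharp}
Let $p=2<q$, $\sigma\ge0$ and $\lambda\ge0$.
\begin{enumerate}
\item[$(i)$] If $q<N$, the equation in \eqref{model} is not stable.
\item[$(ii)$] If $q+q'<N-1$, equation \eqref{stat} is not stable.
\end{enumerate}
\end{theorem}

\subsection*{Notation}
We write $T_k(s)=\min\{s,k\}$ for $s\ge0$, and $\cP u=u_t-\dive a(\D u)$. Averages are denoted by $\fint$, and $s_N$ is the area of the unit sphere of $\rn$. The fields $a_\eps(\xi)=(\eps+|\xi|^2)^{(p-2)/2}\xi$, $0\le\eps\le1$, satisfy \eqref{a} with $\Lambda=\Lambda(p)$. Positive constants $c$ and $C$ may change from line to line.

\section{Technical results}

We start from the basic local estimate of \cite{LP}, which is very simple when $q>p$.

\begin{lemma}\label{basic}
Let $u$ be a regular solution of \eqref{eq}, under \eqref{a} and \eqref{g}. Let $0\le\zeta\le1$ be a smooth function whose support meets $[t_1,t_2]\times\rn$ in a compact subset of $Q$. Then
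\begin{multline*}
\int u\zeta^p(t_2)+\int_{t_1}^{t_2}\!\!\int(|\D u|^p+g)\zeta^p\\
\le C\int u\zeta^p(t_1)+C\int_{t_1}^{t_2}\!\!\int\big((f+1)\zeta^p+u|\zeta_t|+|\D\zeta|^p\big).
\end{multline*}
\end{lemma}

\begin{proof}
Test with $(1+T_1(u))\zeta^p$. The primitive of $1+T_1$ lies between $u$ and $2u$, and $a(\D u)\cdot\D T_1(u)+g\ge c(|\D u|^p+g)-C$. The term containing $\D\zeta$ is absorbed by Young's inequality.
\end{proof}

For stationary equations, the same test function bounds $|\D u|^2+g$ in $L^1_\loc$ in terms of $f$.

\begin{lemma}\label{ae}
Let $\eps_n\to0$, with $\eps_n\ge0$. Suppose that $u_n$ and $\D u_n$ are bounded in $L^p_\loc(Q)$, and that $(u_n)_t-\dive a_{\eps_n}(\D u_n)$ is bounded in $L^1_\loc(Q)$. Then, along a subsequence, $u_n\to u$ in $L^1_\loc(Q)$ and $\D u_n\to\D u$ a.e.
\end{lemma}

\begin{proof}
Since $a_{\eps_n}(\D u_n)-a_0(\D u_n)\to0$ in $L^{p'}_\loc$, this follows from \cite[Corollary 4]{Si} and from the theorem of Boccardo and Murat \cite{BM}.
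\end{proof}

The next lemma replaces the estimates on truncations.

\begin{lemma}\label{env}
Let $u\ge0$ and $\D u$ be continuous in $Q$. Assume that $\cP u=H\in L^\infty_\loc$ and $H\ge-G(u,|\D u|)$, where $G\ge0$ is continuous and nondecreasing in each variable. Let $Q_0\Subset Q$ be open, $0<d<\dist(Q_0,\partial Q)$ and $0<k<Kd$. Define in $Q_0$
$$
v(t,x)=\min\Big\{k,\ \min_{|h|\le d}\big(u(t,x+h)+K|h|\big)\Big\},
$$
and set $E=\{v<u\}$, $F=\{v<T_k(u)\}$. Then $u\le k$ and $|\D u|\le K$ outside $E$. Moreover $|\D v|\le K$ a.e., with equality a.e. in $F$, and
\begin{equation}\label{super}
\cP v\ge H\chi_{Q_0\setminus E}-G(v,K)\chi_F\quad\mbox{in }\mathcal D'(Q_0).
\end{equation}
Consequently, for every Lipschitz $\zeta\ge0$ with compact support in $Q_0$,
\begin{equation}\label{key}
-\int_EH\zeta\le\int_FG(v,K)\zeta+\int_E\Big[(u-v)\zeta_t+\big(a(\D v)-a(\D u)\big)\cdot\D\zeta\Big].
\end{equation}
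\end{lemma}

\begin{proof}
{\bf Step 1: Kato's inequality.} Let $w_1,w_2$ be continuous, with bounded spatial gradients, and let $\cP w_i\ge H_i\in L^\infty$. Then
\begin{equation}\label{kato}
\cP\min\{w_1,w_2\}\ge H_1\chi_{\{w_1\le w_2\}}+H_2\chi_{\{w_1>w_2\}}.
\end{equation}
Indeed, let $\theta_\eps$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$. Test the two inequalities with $(1-\theta_\eps(w_1-w_2))\zeta$ and $\theta_\eps(w_1-w_2)\zeta$, and add them. The term with $\theta_\eps'$ can be dropped because $a$ is monotone, and $\eps\to0$ gives \eqref{kato}. The chain rule in time is justified by mollification, since $w_i$ is continuous and $(w_i)_t$ is a Radon measure plus the divergence of a bounded field.

\step{Step 2: The gradient of $v$.} Put $u_h(t,x)=u(t,x+h)+K|h|$. Outside $E$ we have $u\le k$, and $h=0$ is a minimizer, so $|\D u|\le K$. At a point of $F$ every minimizer satisfies $0<|h|<d$, because $u\ge0$ and $k<Kd$. Hence
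$$
|\D u(t,x+h)|=K,\qquad u(t,x+h)\le v(t,x).
$$
Since $u_h$ touches $v$ from above, $\D v(t,x)=\D u(t,x+h)$ whenever $v(t,\cdot)$ is differentiable at $x$. Finally $v=k$ in $E\setminus F$.

\step{Step 3: Finitely many translations.} Let $Z_j\ni0$ be increasing finite sets whose union is dense in $\overline B_d$, and let $v_j=\min\{k,\min_{h\in Z_j}u_h\}$. Then $v_j\downarrow v$ uniformly. Apply \eqref{kato} repeatedly, taking $u$ first and the constant $k$ second. We get $\cP v_j\ge H_j$, where $H_j=H$ on $\{v_j=u\}$ and $H_j=0$ on $\{v_j=k<u\}$. Elsewhere $H_j=H(t,x+h_j)$ and $\D v_j=\D u(t,x+h_j)$ a.e., for a minimizing $h_j\in Z_j$.

Outside $F$ we have $v_j=v$. At a point of $F$, every limit point of $h_j$ is a minimizer for $v$. So Step 2 gives $\D v_j\to\D v$ and $\liminf H_j\ge-G(v,K)$ a.e. in $F$. All these functions are uniformly bounded, and \eqref{super} follows from Fatou's lemma. Subtracting $\cP u=H$ gives \eqref{key}.
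\end{proof}

We shall also need the singular radial solutions of $\Delta\Psi=B|\D\Psi|^q$.

\begin{lemma}\label{radial}
Let $q>2$ and $B,\fm>0$. Set $\kappa=(q-1)(N-q')$, $\rho=\fm^{1/(N-q')}$ and
$$
Y(r)=\fm\Big(1+\frac{B}{N-q'}\Big(\frac\rho r\Big)^\kappa\Big)^{-\frac1{q-1}},\qquad P(r)=r^{1-N}Y(r).
$$
Then $r^{1-N}(r^{N-1}P)'=BP^q$, so that
$$
B\int_{r_1<|x|<r_2}P(|x|)^q\,dx=s_N\big(Y(r_2)-Y(r_1)\big).
$$
Moreover $Y\le\fm$, and $P(r)$ is comparable with $\min\{r^{1-q'},\fm r^{1-N}\}$, uniformly in $\fm$ and locally uniformly in $B$.
\end{lemma}

\begin{proof}
Differentiate $Y^{1-q}=\fm^{1-q}+Br^{-\kappa}/(N-q')$, and use $\kappa+1=(N-1)(q-1)$. The bounds can be read from the formula.
\end{proof}

\section{Proof of Theorem \ref{exist}}

In this section $p=2$ and $0\le f\in L^1_\loc(Q)$. We call $v$ \emph{admissible} if $v>0$, the functions $v$ and $\D v$ are continuous, $v_t-\Delta v\in L^\infty_\loc(Q)$, and the residual
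$$
R(v)=f-v_t+\Delta v-g[v]
$$
is locally bounded below by a positive constant.

\begin{proposition}\label{dense}
Let $v$ be admissible and let $e>0$ be continuous in $Q$. Then there is a continuous weak solution $u$ of $u_t-\Delta u+g[u]=f$ in $Q$ with $|u-v|\le\min\{e,v/2\}$. The same holds for \eqref{stat}, with $R(v)=f+\Delta v-\lambda v-g[v]$.
\end{proposition}

\begin{proof}
Let $D\Subset Q$ be an open cube. We claim that for some $c=c(N,q)\in(0,1)$ and every $\eps>0$ there is $w$, compactly supported in $D$, such that $v+w$ is admissible and
\begin{equation}\label{onestep}
\|w\|_{L^\infty}+\|\D w\|_{L^1}\le\eps,\qquad\int_DR(v+w)\le(1-c)\int_DR(v).
\end{equation}
Since $w$ has compact support,
\begin{equation}\label{balance}
\int_D\big(R(v)-R(v+w)\big)=\int_D\big(g[v+w]-g[v]\big).
\end{equation}
We shall use the following elementary inequalities, valid for $\xi$ in a bounded set and all $\xi'\in\rn$:
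\begin{equation}\label{elem}
2^{-q}|\xi'|^q-C|\xi'|\le|\xi+\xi'|^q-|\xi|^q\le2^q|\xi'|^q+C|\xi'|.
\end{equation}

\step{Reduction to a step function.} Let $R(v)\ge4\eta>0$ in $D$. Choose a bounded $R_1$, compactly supported in $D$, with $0\le R_1\le R(v)/2$ and $\int R_1\ge\frac13\int_DR(v)$. Fix $\psi\in C^\infty_c(D)$ equal to $1$ near $\supp R_1$. Let $R_2\ge0$ be a step function on finitely many boxes, supported where $\psi=1$ and close to $R_1$ in $L^{N+3}$.

Let $w_1$ be $\psi$ times the heat potential of $R_1-R_2$. Then $w_1$ and $\D w_1$ are continuous. As $\|R_1-R_2\|_{L^{N+3}}\to0$ they tend to zero uniformly, and so does $(\partial_t-\Delta)w_1-(R_1-R_2)$. We can therefore arrange that $w_1$ is as small as we wish and that $v_1=v+w_1$ satisfies
$$
R(v_1)\ge R_2+\eta\ \mbox{ in }D,\qquad\int_DR_2\ge\frac14\int_DR(v).
$$

\step{Absorbing the step function.} After subdividing the boxes, on each box $I\times D'$ where $R_2\ne0$ we have $R_2=\theta>0$ and $\beta/2\le v_1^\sigma\le\beta$, for some constants $\theta,\beta$. Put $B=2^q\beta$. By \eqref{elem} there is $C_1$ such that, on the box,
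$$
g[v_1+w]\le g[v_1]+B|\D w|^q+C_1|\D w|\qquad\mbox{if }-v_1<w\le0 .
$$
For small $\ell>0$ apply Lemma \ref{radial} with $2B$ in place of $B$ and $\fm=\theta\ell^N/(2N)$. Note that $\rho/\ell\to0$ as $\ell\to0$. Define a radial function $\Psi\le0$, vanishing outside $B_\ell$, by
$$
\Psi'=\phi P,\qquad\phi(r)=e^{C_1r}\big(1-(r/\ell)^N\big)\min\{1,(r/\rho^2)^N\}.
$$
Then $\Psi\in C^{1,1}(\rn)$. For $\ell$ small we have $\phi^{q-1}\le2$ and $\phi'\ge C_1\phi-2Nr^{N-1}\ell^{-N}$. Hence
\begin{equation}\label{pit}
\Delta\Psi=2B\phi P^q+\phi'P\ge B|\D\Psi|^q+C_1|\D\Psi|-\theta .
\end{equation}
Lemma \ref{radial} also gives, as $\ell\to0$,
$$
\|\Psi\|_{L^\infty}\le C\ell^{2-q'},\qquad\fint_{B_\ell}|\D\Psi|\le C\ell,\qquad B\fint_{B_\ell}|\D\Psi|^q\to\frac\theta4 .
$$
Take disjoint balls $B_\ell(y_i)\Subset D'$ filling a fraction $c(N)$ of $D'$. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$, equal to $1$ on half of $I$. On the box we set $w_2=\chi(t)\sum_i\Psi(x-y_i)$, and outside these boxes $w_2=0$.

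Since $q'<2$, both $w_2$ and $(w_2)_t$ tend to zero uniformly as $\ell\to0$. By \eqref{pit} and $\chi^q\le\chi$, we get $R(v_1+w_2)\ge\eta/2$ in $D$ for $\ell$ small. Moreover $\|\D w_2\|_{L^1}\to0$, and the first inequality in \eqref{elem} gives
$$
\liminf_{\ell\to0}\int_D\big(g[v_1+w_2]-g[v_1]\big)\ge c(N,q)\int_DR_2 .
$$
By \eqref{balance}, $w=w_1+w_2$ satisfies \eqref{onestep}.

\step{Iteration.} Apply \eqref{onestep} repeatedly, obtaining $v^0=v,v^1,v^2,\dots$. By \eqref{elem}, for small $w$ we have $(g[v+w]-g[v])^-\le C(v)(|w|+|\D w|)$. So we can choose $\eps=\eps_j$ with arbitrarily small sum, and such that $\int_D(g[v^{j+1}]-g[v^j])^-\le2^{-j}$. By \eqref{balance} it follows that $\sum_j\|g[v^{j+1}]-g[v^j]\|_{L^1}<\infty$. Thus $v^j\to u$ uniformly, while $\D v^j\to\D u$, $g[v^j]\to g[u]$ and $R(v^j)\to0$ in $L^1(D)$.

Doing this simultaneously in all the cubes of a Whitney decomposition of $Q$ gives the solution. Since $u\ge v/2>0$, we have $|\D u|\in L^q_\loc(Q)$.

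For \eqref{stat} one uses the Newtonian potential and omits $\chi$. The additional terms $\lambda w$ are uniformly small, with summable norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We may assume that the data do not vanish identically.

$(i)$ Extend $f$ by zero up to time $T+1$, and let $A=1+\|u_0\|_{W^{1,\infty}}$. Put $f_0=0$ if $u_0\not\equiv0$, and $f_0=T_\eps(f)$ with $\eps$ small otherwise. The problem
$$
v_t-\Delta v+v+T_A(v^+)^\sigma\,T_A(|\D v|)^q=f_0,\qquad v(0)=u_0,
$$
has a bounded continuous nonlinearity, hence a bounded solution by Schauder's fixed point theorem. The nonlinear term has the form $b\cdot\D v$ with $|b|\le A^{\sigma+q-1}$, so $0\le v\le A$. Also $|\D v|\le A$. If $f_0=0$ this follows by comparing $v$ with its translates, and otherwise from the linear estimate $|\D v|\le C\eps$. Thus the truncations are inactive.

By the strong maximum principle there is $t_*\in[0,T)$ such that $v>0$ for $t>t_*$, while $v$ and $f$ vanish for $0<t<t_*$. In $Q=(t_*,T+1)\times\rn$ we have $R(v)\ge v$, so $v$ is admissible.

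Let $u$ be given by Proposition \ref{dense} with $e\le t-t_*$. It is bounded, and continuous up to $t=t_*$, where it equals $v$. The test function of Lemma \ref{basic} is allowed for $u$. Letting $t_1\downarrow t_*$, we see that $|\D u|^2+g[u]$ is locally integrable up to $t_*$. Extending $u$ by zero for $t<t_*$ gives the solution.

$(ii)$ In the same way, for $\eps$ small there is $v\in C^1(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, with $-\Delta v+(\lambda+1)v+g[v]=T_\eps(f)$. Proposition \ref{dense} gives a solution $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$. Test with $(u-\eta)^+$ and with $T_\eta((u-\eta)^+)/\eta$, and let $\eta\to0$. This gives $u\in H^1_0(\Omega)$ and $\int g[u]\le\int f$.

In both cases, small perturbations of $v$ in $C_c^\infty$ are still admissible, and $e$ is arbitrarily small. This yields infinitely many solutions.
\end{proof}

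\section{Proofs of Theorem \ref{estimate} and Theorem \ref{parab}}

\begin{proof}[Proof of Theorem \ref{estimate}]
Fix open sets $Q'\Subset Q_1\Subset Q_2\Subset Q_3\Subset Q$, and $d\in(0,1]$ with $2d<\dist(Q_2,\partial Q_3)$. By Lemma \ref{basic} and Poincar\'e's inequality,
\begin{equation}\label{apriori}
\int_{Q_3}(u^p+|\D u|^p+g)\le C .
\end{equation}
In particular it is enough to consider large $L$. For $K\in\{1,2,4,\dots\}$ let $v_K,E_K,F_K$ be given by Lemma \ref{env} in $Q_2$, with $k=Kd/2$, $H=f-g$ and $G(s,r)=\Lambda s^\sigma r^q$.

\step{Summation over the levels.} Put $V=u^{1+\sigma/q}$ and
$$
V^\sharp(t,x)=\sup_{0<|h|\le d}\frac{|V(t,x+h)-V(t,x)|}{|h|}.
$$
Fix $s\in(N,q)$. By Morrey's inequality the quotient is at most $C(\fint_{B_{2|h|}(x)}|\D V(t)|^s)^{1/s}$. Since $|\D V|^q\le Cg$, the maximal theorem in $L^{q/s}$ gives $\int_{Q_2}(V^\sharp)^q\le C$.

At a point of $F_K$ there is $h$ with $u(t,x)-u(t,x+h)>K|h|$. Hence $V(t,x)-V(t,x+h)\ge u(t,x)^{\sigma/q}K|h|$, and so $K^qu^\sigma\le(V^\sharp)^q$ in $F_K$. Summing a geometric series at each point, we find
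\begin{equation}\label{sum}
\sum_KK^q\int_{F_K}u^\sigma\le2\int_{Q_2}(V^\sharp)^q\le C .
\end{equation}

\step{The measure of $E_K$.} By \eqref{apriori} and \eqref{sum}, the negative part of the right hand side of \eqref{super} is bounded in $L^1(Q_2)$. Test \eqref{super} with $(1-v_K)^+\zeta^p$, where $\zeta$ is a cut-off function in $Q_2$ equal to $1$ on $Q_1$. Young's inequality gives
$$
\int_{Q_1\cap\{v_K<1\}}|\D v_K|^p\le C .
$$
Recall that $|\D v_K|=K$ a.e. in $F_K$. The set $F_K\cap\{v_K\ge1\}$ has measure at most $CK^{-q}$ by \eqref{sum}, and $E_K\subset F_K\cup\{u>Kd/2\}$. Therefore
\begin{equation}\label{meas}
|E_K\cap Q_1|\le CK^{-p}.
\end{equation}

\step{The choice of $K$.} By \eqref{sum} there is a dyadic $K\in[\sqrt L,L]$ with $K^q\int_{F_K}u^\sigma\le C/\log L$. Use \eqref{key} with $\zeta\in C_c^\infty(Q_1)$, $0\le\zeta\le1$, $\zeta=1$ on $Q'$. By \eqref{apriori}, \eqref{meas} and H\"older's inequality, the last integral in \eqref{key} is at most $C(K^{1-p}+K^{-1})$. Thus
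$$
\int_{E_K\cap Q'}g\le\omega_f(CL^{-p/2})+\frac C{\log L}.
$$
Since $E_K$ contains $Q'\cap\{\max(u,|\D u|)>L\}$, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parab}]
{\bf Stability.} We allow the operators $\dive a_{\eps_n}(\D u_n)$, with $\eps_n\to0$, in place of $\Delta_pu_n$. By Lemmas \ref{basic} and \ref{ae}, $g[u_n]\to g[u]$ a.e. along a subsequence. By \eqref{main}, applied in relatively compact subsets, $g[u_n]$ is locally equiintegrable. Vitali's theorem gives $g[u_n]\to g[u]$ and $a_{\eps_n}(\D u_n)\to a_0(\D u)$ in $L^1_\loc$. So $u$ is a weak solution.

\step{Approximating problems.} Extend $f$ by zero up to time $T+1$. Choose smooth data $f_n\ge0$ and $u_{0,n}\ge1/n$, periodic in $x$ with diverging periods, such that $f_n\to f$ in $L^1((0,T+1)\times B_R)$ and $u_{0,n}\to u_0$ uniformly in $B_R$, for all $R$. The problem
$$
(u_n)_t-\dive a_{1/n}(\D u_n)+g[u_n]=f_n,\qquad u_n(0)=u_{0,n},
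$$
has a periodic classical solution. Indeed, the maximum principle gives $1/n\le u_n\le C_n$. Since $u^\sigma$ is nondecreasing, comparison with translates gives $|\D u_n|\le\|\D u_{0,n}\|_\infty+t\|\D f_n\|_\infty$. Hence the nonlinearities can be modified outside this range, and \cite{LSU} applies. By Lemma \ref{basic} and the previous step, a subsequence converges to a weak solution $u$ in $(0,T+1)\times\rn$.

\step{The initial datum.} Fix $R,\eta>0$ and $m=\max\{2,p'\}$. For $|x_0|\le R$ consider, in $B_1(x_0)$, the function
$$
\phi(t,x)=u_0(x_0)-\eta-A|x-x_0|^m-Bt .
$$
For $A$ large and all large $n$, we have $\phi<u_n$ on the parabolic boundary. By the choice of $m$, $\dive a_{1/n}(\D\phi)$ is bounded uniformly in $n$. At a first contact point we would have $0\le f_n\le-B+C$, with $C$ independent of $n$ and $B$. Hence, for $B$ large, $u_n(t)\ge u_0-\eta-Bt$ in $B_R$.

For $0\le\xi\in C_c^\infty(B_R)$ the equation gives
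$$
\int_0^t\!\!\int g[u_n]\xi\le\int(u_{0,n}-u_n(t))\xi+\int_0^t\!\!\int f_n\xi+Ct^{1/p}.
$$
Let $n\to\infty$, then $t\to0$, then $\eta\to0$. We see that $g[u_n]$ does not concentrate at $t=0$, so it converges in $L^1((0,T)\times B_R)$ for every $R$. As in \cite{LP}, testing the difference of two equations with $\max\{-1,\min\{u_n-u_j,1\}\}\xi$ now shows that $u_n$ is a Cauchy sequence in $C([0,T];L^1_\loc(\rn))$.
\end{proof}

\section{Proof of Theorem \ref{ell}}

It is enough to find a locally equiintegrable subsequence of any subsequence of $\{g_n\}$. We may assume that $\Omega$ is connected. By the stationary form of Lemma \ref{basic}, we may suppose that $\lambda_n\to\lambda$, that $u_n\to u$ a.e. and weakly in $H^1_\loc$, and that $f_n\rightharpoonup f$ weakly in $L^1_\loc$.

We may also suppose that $g_n$ converges weakly to a measure, and that each $T_j(g_n)$, $j\in\mathbb N$, has a weak$^*$ limit. These limits increase to some $\bar g\in L^1_\loc$. The limit of $g_n$ is then $\bar g\,dx+\mu$, where $\mu\ge0$ and
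\begin{equation}\label{defect}
\int\varphi\,d\mu=\inf_j\lim_n\int(g_n-j)^+\varphi=\int(f-\lambda u-\bar g)\varphi-\int\D u\cdot\D\varphi
\end{equation}
for every compactly supported Lipschitz $\varphi\ge0$. We have to prove that $\mu=0$.

Consider the lower relaxed limit
$$
\uu(x)=\liminf_{n\to\infty,\ y\to x}u_n(y).
$$
It is lower semicontinuous, nonnegative, and $\uu\le u$ a.e. By the stability of viscosity supersolutions, $-\Delta\uu+\Lambda\uu+\Lambda\uu^\sigma|\D\uu|^q\ge0$ in the viscosity sense. Fix $k\ge1$ and put $\Lambda_k=\Lambda(k+1)^{1+\sigma}$. Then
\begin{equation}\label{lk}
\Delta u_n\le\Lambda_k(1+|\D u_n|^q)\quad\mbox{where }u_n\le k+1 .
\end{equation}

\begin{lemma}\label{growth}
Let $c_k=\Lambda_k^{-1}(1+5^q)^{-1}$, $S\ge1$ and $0<\rho\le c_kS^{1-q}$. Suppose that $\uu(z)\le k$ and $\uu\ge\uu(z)-S\rho$ in $\overline B_\rho(z)\subset\Omega$. Then
$$
|\{u\le\uu(z)+S\rho\}\cap B_\rho(z)|\ge10^{-N}|B_\rho| .
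$$
\end{lemma}

\begin{proof}
Put $U_n(y)=(u_n(z+\rho y)-\uu(z))/(S\rho)$. Then $U_n\ge-1-o(1)$ in $\overline B_1$. Along a subsequence, $U_n(y_n)\to0$ for some $y_n\to0$. For such $n$ large and all $|\xi|<1/2$, the function $U_n(y)+2|y|^2-\xi\cdot y$ therefore attains its minimum inside $B_1$. At a minimum point,
$$
U_n\le1,\qquad\D U_n+4y=\xi,\qquad D^2U_n+4I\ge0 .
$$
There $|\D U_n|\le5$, and $u_n\le k+1$ because $S\rho\le1$. So \eqref{lk} gives $\Delta U_n\le1$, whence $\det(D^2U_n+4I)\le5^N$. The area formula yields $|B_{1/2}|\le5^N|\{U_n\le1\}\cap B_1|$. We conclude by the a.e. convergence of $u_n$.
\end{proof}

A first consequence is that
\begin{equation}\label{lq}
|\D u|\in L^q_\loc(\Omega).
\end{equation}
Indeed, Hopf's proof of the strong minimum principle applies to $\uu$, since it only uses barriers with small $C^1$ norm. Thus either $\uu>0$ everywhere or $\uu\equiv0$. In the first case $u_n$ is eventually bounded away from zero on compact sets, and \eqref{lq} follows from \eqref{g}. In the second case Lemma \ref{growth}, with $S=1$ and $\rho\to0$, gives $u=0$ at every Lebesgue point.

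The core of the proof is the following one-sided Morrey inequality.

\begin{proposition}\label{morrey}
There are $\eps>0$ and $K_0$, depending only on $N,q,\sigma,\Lambda,k$, with the following property. Let $K\ge K_0$ and $R=8k/K$. Let $x$ be a Lebesgue point of $u$ with $\overline B_R(x)\subset\Omega$, and suppose that
\begin{equation}\label{good}
\fint_{B_r(x)}|\D u|^q\le\eps\min\{K^q,r^{-q'}\}\quad\mbox{for all }r\le R .
\end{equation}
Then $\uu(y)\ge T_k(u(x))-K|y-x|$ for every $y\in\Omega$.
\end{proposition}

\begin{proof}
Take $x=0$. Choose $K_0\ge12$ so large that $2\Lambda_kR\le1$. Then $\Lambda_k|y|^2$ is $1$-Lipschitz and at most $1$ in $B_R$. For $s\le R$ set
$$
M(s)=T_k(u(0))-\min_{|y|\le s}\big(\uu(y)-\Lambda_k|y|^2\big).
$$
This function is nondecreasing and at most $2k$. We claim that
\begin{equation}\label{triple}
0<r\le2k/K,\quad M(r)\ge Kr\qquad\Longrightarrow\qquad M(3r)\ge3Kr .
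\end{equation}
The proposition follows from this. If its conclusion fails at $y$, the hypothesis of \eqref{triple} holds for $r=(T_k(u(0))-\uu(y))/K$. Since $M\le2k$, it then holds for $3r,9r,\dots$, which is absurd.

Assume then that $r\le2k/K$, $M(r)\ge Kr$ and $M(3r)<3Kr$. Put $w=\fint_{B_{4r}}T_k(u)-T_k(u)$. By \eqref{good} and Poincar\'e's inequality,
\begin{equation}\label{upper}
\int_{B_{4r}}\big(|\D w|^q+r^{-q}|w|^q\big)\le C\eps r^N\min\{K^q,r^{-q'}\}.
\end{equation}
The same inequality, summed over dyadic balls, gives $|w(0)|\le C\eps^{1/q}Kr\le Kr/4$ for $\eps$ small.

\step{Step 1: A valley crosses many spheres.} Let $m$ be the least integer such that $\rho=r/m\le\min\{r/12,\,c_k(3K)^{1-q}\}$. Then
\begin{equation}\label{rho}
\rho\ge c\min\{r,K^{1-q}\}.
\end{equation}
Put $r_i=r+i\rho$. The increments $M(r_{i+1})-M(r_i)$, $0\le i<2m$, are nonnegative and their sum is less than $2mK\rho$. So at least $m$ of them are at most $2K\rho$.

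Fix such an index $i$, and let $z_i$ be a minimum point in the definition of $M(r_i)$. Then $\uu(z_i)\le T_k(u(0))-Kr+3r\le k$. We have $|z_i|=r_i$, because at an interior minimum the viscosity inequality would give $2N\Lambda_k\le2\Lambda_k$. By the choice of $i$, we also have $\uu\ge\uu(z_i)-3K\rho$ in $\overline B_\rho(z_i)$. Lemma \ref{growth}, with $S=3K$, gives a subset of $B_\rho(z_i)$ of measure at least $c\rho^N$ on which
$$
u\le T_k(u(0))-Kr+3r+3K\rho\le T_k(u(0))-Kr/2 .
$$
On this subset $w\ge Kr/4$.

Each sphere $\partial B_s$ meets $B_\rho(z_i)$ in a set of area at most $C\rho^{N-1}$. Hence
\begin{equation}\label{sphere}
\mathcal H^{N-1}\big(\{w\ge Kr/4\}\cap\partial B_s\big)\ge c\rho^{N-1}
\end{equation}
for $s$ in a subset of $(r_i-\rho,r_i+\rho)$ of measure at least $c\rho$. No point lies in more than two of these intervals. So \eqref{sphere} holds for a set of radii $s\in(r/2,4r)$ of measure at least $cr$.

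\step{Step 2: The Sobolev inequality on spheres.} Let $\gamma=(N-1)(q-1)$. The assumption $q+q'\ge N-1$ says exactly that $\frac1\gamma\ge\frac1q-\frac1{N-1}$. Thus $W^{1,q}(\partial B_1)$ embeds in $L^\gamma(\partial B_1)$. For a.e. $s\in(r/2,4r)$ satisfying \eqref{sphere}, we obtain
\begin{align*}
\int_{\partial B_s}\big(|\D w|^q+r^{-q}|w|^q\big)&\ge c\,r^{N-1-q}\Big(\fint_{\partial B_s}|w|^\gamma\Big)^{q/\gamma}\\
&\ge c\,r^{N-1}K^q(\rho/r)^{q'}\ge c\,r^{N-1}\min\{K^q,r^{-q'}\}.
\end{align*}
The last inequality follows from \eqref{rho} and $(q-1)q'=q$. Integrating in $s$ contradicts \eqref{upper} if $\eps$ is small. This proves \eqref{triple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and open sets with $\supp\zeta\subset\Omega_1\Subset\Omega_2\Subset\Omega$. For $K$ large, let $A_K$ be the set of points of $\Omega_1$ at which \eqref{good} fails.

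\step{The limit in $n$.} Let $v_n,E_n,F_n$ be given by Lemma \ref{env} for $u_n$ in $\Omega_1$, with level $k$, slope $2K$ and a fixed small $d$. Along a subsequence, $v_n\to v$ locally uniformly. By \eqref{super} we have $\Delta v_n\le C(k,K)$, so $\Delta v_n$ is locally bounded in the space of measures. Testing with $v_n-v$ times a cut-off function shows that $\D v_n\to\D v$ in $L^2_\loc$. We may assume that this convergence holds a.e.

Clearly $v\le T_k(u)$ a.e., and $v(x)\ge\min\{k,\inf_y(\uu(y)+2K|y-x|)\}$. By Proposition \ref{morrey}, at a.e. $x\notin A_K$ we have
$$
v(x)=T_k(u(x)),\qquad v(y)\ge v(x)-K|y-x|\ \mbox{ for all }y\in\Omega_1 .
$$
Thus $|\D v|\le K$ a.e. outside $A_K$. Since $|\D v_n|=2K$ a.e. in $F_n$, it follows that $|F_n\setminus A_K|\to0$ and $|E_n\setminus(A_K\cup\{u\ge k\})|\to0$.

Outside $E_n$ the functions $g_n$ are uniformly bounded. Therefore \eqref{defect}, \eqref{key} and the equiintegrability of $f_n$ give
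\begin{equation}\label{limit}
\int\varphi\,d\mu\le\int_{A_K\cup\{u\ge k\}}f\varphi+C\Lambda_kK^q\int_{A_K}\varphi+\int(\D v-\D u)\cdot\D\varphi
\end{equation}
for every Lipschitz $\varphi$ with $0\le\varphi\le\zeta$.

\step{The exceptional set.} We keep $k$ fixed and let $K\to\infty$. Write $A_K=A_K'\cup A_K''$, where in $A_K'$ some average in \eqref{good} exceeds $\eps K^q$, and in $A_K''$ some average exceeds $\eps r^{-q'}$. By \eqref{lq} and the weak type inequality for the maximal function,
$$
K^q|A_K'|\le\frac C\eps\int_{\Omega_2\cap\{|\D u|^q>\eps K^q/2\}}|\D u|^q\to0 .
$$
By Vitali's covering lemma, $A_K''$ is covered by balls $B_{5r_i}(x_i)$ with $r_i\le8k/K$ and
$$
\sum_ir_i^{N-q'}\le\frac C\eps\int_{\Omega_2}|\D u|^q .
$$
Keep finitely many of them, leaving uncovered a set of measure at most $K^{-q-1}$. Let $\psi_K$ be the maximum of the corresponding cut-off functions, equal to $1$ in $B_{5r_i}(x_i)$ and to $0$ outside $B_{6r_i}(x_i)$. Put $D_K=A_K\cap\{\psi_K<1\}$. Then
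$$
\|\D\psi_K\|_{L^{q'}}\le C,\qquad|\{\psi_K>0\}|\le CK^{-q'},\qquad K^q|D_K|\to0,
$$
with $C$ independent of $K$. By H\"older's inequality and \eqref{lq},
\begin{equation}\label{cap}
\int|\D u||\D\psi_K|\to0 .
\end{equation}

\step{The limit in $K$.} From \eqref{defect} and \eqref{cap} we get $\int\zeta\psi_K\,d\mu\to0$. Next take $\varphi=\zeta(1-\psi_K)$ in \eqref{limit}. The second term on the right tends to zero. The part of the last integral over $A_K$ is at most
$$
\big(2K|D_K|^{1/q}+\|\D u\|_{L^q(D_K)}\big)\|\D\varphi\|_{L^{q'}}\to0 .
$$
Outside $A_K$ we have $\D v-\D u=-\chi_{\{u>k\}}\D u$ a.e. Using \eqref{cap} once more, we arrive at
$$
\int\zeta\,d\mu\le\int_{\{u\ge k\}}\big(f\zeta+|\D u||\D\zeta|\big).
$$
Letting $k\to\infty$ gives $\mu=0$.

\step{Consequences.} The stability of \eqref{stat} follows from Lemma \ref{ae} and Vitali's theorem. For the Dirichlet problem, take $0\le f_n\in C_c^\infty(\Omega)$ converging to $f$ in $L^1(\Omega)$, and $\lambda_n=\lambda+1/n$. Solve the problem with the nonlinearity truncated as in Section 4. The maximum principle gives $0\le u_n\le C_n\dist(\cdot,\partial\Omega)$. Comparison with translates then bounds $|\D u_n|$ independently of the truncation, which can thus be removed. By Schauder estimates, $u_n\in C^2(\Omega)$.

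Both $\int g[u_n]$ and $\int|\D T_1(u_n)|^2$ are at most $\int f_n$. Hence $u_n$ is bounded in $H^1_0(\Omega)$, and we can pass to the limit.
\end{proof}

\section{Optimality of the thresholds}

\begin{proof}[Proof of Theorem \ref{sharp}$(i)$]
We work on the torus $\mathbb T=\rn/\mathbb Z^N$. Since $(q-2)(N-q)>0$, we have $q+(q-1)(N-q)>N$. Choosing first $b$ close to $q-1$ and then $\alpha$ close to $q$, we obtain
\begin{equation}\label{ab}
1<b<q-1,\qquad bq'<\alpha<q,\qquad\alpha+b(N-q)>N .
\end{equation}

\step{The datum.} Fix a large integer $J$. Put $t_J=0$, $t_{j+1}=t_j+2^{-\alpha j}$ and $t_\infty=\lim t_j$. Let $\delta(t)$ be piecewise linear with $\delta(t_j)=2^{-bj}$. For $x\in\mathbb T$, let $\gamma_x$ be the piecewise linear path such that $\gamma_x(t_j)$ is the center of the dyadic cube of side $2^{-j}$ containing $x$. For $t\in[t_j,t_{j+1}]$, the set $\Gamma(t)=\{\gamma_x(t):x\in\mathbb T\}$ has at most $2^{N(j+1)}$ points, and
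$$
|\gamma_x'|+|\delta'|\le C2^{(\alpha-1)j}\le C\delta^{1-q}.
$$
Let $r(t,x)=\dist(x,\Gamma(t))/\delta(t)$. There is a smooth $\chi:[0,t_\infty)\times\mathbb T\to[0,1]$ such that
$$
\chi=0\ \mbox{ if }r\le2,\qquad\chi=1\ \mbox{ if }r\ge3,\qquad|\chi_t|+|D^2\chi|+|\D\chi|^q\le C\delta^{-q}.
$$
It is obtained by mollifying the indicator of $\{r>5/2\}$ at the scales $c2^{-bj}$ in space and $c2^{-bqj}$ in time, and by patching with a partition of unity in time.

Let $Z=1+\eta(t)\chi$, where $\eta$ increases smoothly from $\eta(0)=0$ and equals $1$ for $t\ge t_{J+1}$. The function $Z_t-\Delta Z+g[Z]$ vanishes where $r\le2$. It is integrable, because $\sum_j2^{-\alpha j}2^{Nj}2^{-b(N-q)j}<\infty$ by \eqref{ab}. So it has an integrable majorant $f\ge0$ which is smooth for $t<t_\infty$ and vanishes where $r\le1$. We set $f=0$ for $t\ge t_\infty$.

Let $f_n=\theta_n(t)f$, where $\theta_n$ is a smooth cut-off equal to $1$ for $t\le t_n$ and to $0$ for $t\ge t_{n+1}$. Then $f_n\to f$ in $L^1$. Let $u_n$ be the classical solution with datum $f_n$ and $u_n(0)=1$. By comparison $u_n\ge1$, and $u_n\ge Z$ for $t\le t_n$. Since $b>1$,
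\begin{equation}\label{before}
\int_{\mathbb T}Z(t)\to2\quad\mbox{as }t\uparrow t_\infty .
\end{equation}

\step{Estimate along the branches.} Fix $x$. Let $\gamma$ follow $\gamma_x$ up to time $t_{n+1}$, and then move linearly to $\gamma(t_{n+2})=x$. For $t\le t_{n+2}$, the datum $f_n(t)$ vanishes in $B_{\delta(t)}(\gamma(t))$. Take $\varphi=\psi^2$, with $\psi\in C_c^\infty(B_1)$ and $\int\varphi=1$, and put
$$
m(t)=\int u_n\big(t,\gamma(t)+\delta(t)y\big)\varphi(y)\,dy .
$$
We use the equation, the bound $u_n\ge1$ and Young's inequality. They give
\begin{align*}
m'(t)&\le\int\Big[|\D u_n|\big(\delta^{-1}|\D\varphi|+(|\gamma'|+|\delta'|)\varphi\big)-|\D u_n|^q\varphi\Big]dy\\
&\le C\big(\delta^{-1}+|\gamma'|+|\delta'|\big)^{q'}.
\end{align*}
By \eqref{ab}, for $J$ large,
$$
m(t_{n+2})\le1+C\sum_{j\ge J}2^{-\alpha j}\big(2^{bq'j}+2^{(\alpha-1)q'j}\big)\le\frac54 .
$$
Integrating in $x$ gives $\int_{\mathbb T}u_n(t)\le5/4$ at $t=t_{n+2}$. The same holds at later times, since $f_n=0$ there.

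By Lemmas \ref{basic} and \ref{ae}, a subsequence of $u_n$ converges in $L^1_\loc$ to some $u$. We have $u\ge Z$ for $t<t_\infty$, and $\int_{\mathbb T}u(t)\le5/4$ for $t>t_\infty$. By \eqref{before} the mean of $u$ jumps at $t_\infty$. The mean of a periodic weak solution is locally absolutely continuous, so $u$ is not a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}$(ii)$]
Write $\cL u=-\Delta u+g[u]$. The inequality $q+q'<N-1$ forces $N\ge6$. Since $q>2$, it is equivalent to $N-q'<1+(q-1)(N-1-q)$. So we can fix $b$ and $d$ with
\begin{equation}\label{bd}
1<b<q-1,\qquad N-q'<d<\min\{N-1,\ 1+b(N-1-q)\}.
\end{equation}
Define $\theta<1/2$ by $2^{N-1}\theta^d=1$, and put $L_j=\theta^j$, $\delta_j=L_j^b$. Consider the corner Cantor construction in $[0,1]^{N-1}$ with ratio $\theta$. Its $j$-th generation consists of $L_j^{-d}$ cubes of side $L_j$. Let $X_j\subset\rn$ be the set of points $(z,L_j)$, where $z$ is the center of one of these cubes.

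The points of $X_j$ are at least $L_j$ apart. A ball of radius $t\ge L_j$ contains at most $C(t/L_j)^d$ of them. For $L_j\le t\le1$, the $t$-neighborhood of $X_j$ has measure at most $Ct^{N-d}$.

\step{Step 1: Singular functions whose absorption concentrates.} Put $\fm=L_n^d$, $\rho=\fm^{1/(N-q')}$ and $R=\sqrt{\rho L_n}$. By \eqref{bd}, $\rho/R$ and $R/L_n$ tend to zero. For $y\in X_n$ let
$$
b_y=C_0-|y|^2-\frac{\fm}{N-2}\sum_{y'\in X_n\setminus\{y\}}|y-y'|^{2-N}.
$$
The last term is bounded because $d>N-2$, and $C_0$ is a large constant. Let $Y_y$ be given by Lemma \ref{radial} with $B=(1-\eps_n)b_y^\sigma$, where $\eps_n\in(0,1/2)$ is chosen below. Define a radial function $\Psi_y$ by $\Psi_y'(r)=r^{1-N}Y_y(\min\{r,R\})$ and $\Psi_y(\infty)=0$, and set
$$
U_n(x)=C_0-|x|^2+\sum_{y\in X_n}\Psi_y(x-y),\qquad x\in B_{2N}.
$$
Each $\Psi_y$ is harmonic outside $B_R$. Moreover $|\Psi_y|\le C\rho^{2-q'}$ and $\int\Delta\Psi_y=(1+o(1))s_N\fm$. For $C_0$ large we have $4\le U_n\le C$. Also, $U_n$ converges in $C^2$ away from $\{x_N=0\}$.

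Let $\varrho=\dist(x,X_n)$, and let $y$ be a nearest point. Since $d<N-1$,
\begin{equation}\label{field}
|\D U_n(x)-\D\Psi_y(x-y)|\le C(\varrho+L_n)^{d+1-N}.
\end{equation}
In particular $|\D U_n|^q\le C\varrho^{-q'}$. In $B_R(y)$ we have $|\D\Psi_y(x-y)|\ge c\fm R^{1-N}$, while the right hand side of \eqref{field} is at most $C\fm L_n^{1-N}$. So in this ball $|\D U_n|=(1+o(1))|\D\Psi_y|$ and $U_n=b_y+o(1)$, uniformly in $y$ and $\eps_n$. If $\eps_n\to0$ slowly enough, we obtain
\begin{equation}\label{almost}
\Delta\Psi_y(\cdot-y)\le g[U_n]\le(1+o(1))\Delta\Psi_y(\cdot-y)\quad\mbox{in }B_R(y).
\end{equation}
It follows that $\cL U_n\ge2N$ a.e.

Outside these balls, \eqref{field} gives, for $L_n\le t\le1$,
$$
\int_{\{R<\varrho<t\}}|\D U_n|^q\le C(\rho/R)^\kappa+Ct^{(q-1)(d-N+q')}.
$$
On $\{\varrho\ge t\}$ the gradient is bounded uniformly in $n$. Together with \eqref{almost}, this shows that
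\begin{equation}\label{conc}
\lim_{\eta\to0}\limsup_n\int_{\{|x_N|<\eta\}}\cL U_n=0,\qquad\liminf_n\int_{\{|x_N|<\eta\}}g[U_n]\ge s_N\quad\forall\eta>0 .
\end{equation}
The function $U_n$ is locally $C^{1,1}$ except at the points of $X_n$, where it has cusps. We shall hide the cusps in a tree of valleys.

\step{Step 2: Valleys.} Fix $J$ large, and let $\Omega=B_{2N}\cap\{x_N<L_J/2\}$. An edge of generation $j\ge J$ is a segment $e=[y,y']$ joining $y\in X_j$ to one of its children $y'\in X_{j+1}$. Let $\nu$ be its unit direction and $r=\dist(x,e)$. Put $\delta=\delta_j$ and $S=S_j=A\delta_j^{1-q'}$, where $A=A(N,q)$ is large. Note that $S^{q-1}=A^{q-1}/\delta$, and that $2S<1/\delta$ for $J$ large.

Define a convex $C^{1,1}$ function $\Phi$ as follows. On $[0,\delta]$ let $\Phi(r)=Sr^2/\delta$. Continue it by solving $\Phi''=2^{-q-2}(\Phi')^q$ until $\Phi'=1/\delta$, and then linearly. For $A$ large, the slope $1/\delta$ is reached before $r=2\delta$. Set
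$$
V_e(x)=h_j+S\,\nu\cdot(x-y)+\Phi(r),\qquad h_J=2,\quad h_{j+1}=h_j+2NS_jL_j .
$$
Since $b<q-1$, the sum $\sum_{j\ge J}S_jL_j$ is small for $J$ large. Using $\nu\cdot(x-y)\ge-r$, we find $|\D V_e|\le2/\delta$ and
\begin{equation}\label{levels}
\begin{gathered}
V_e\ge h_j-S\delta+\frac{(r-2\delta)^+}{2\delta}\ge\frac32\quad\mbox{in }\rn,\\
V_e\le h_j+NS_jL_j\le3\quad\mbox{in }B_\delta(y').
\end{gathered}
\end{equation}

We claim that $\cL V_e\ge2N$ a.e. outside $B_\delta(y)$. Recall that $\Delta V_e\le\Phi''+(N-1)\Phi'/r$. Where $r\ge\delta$ we have $|\D V_e|\ge\Phi'/2\ge S$, and $\Delta V_e\le2^{-q-1}(\Phi')^q$ for $A$ large. Where $r<\delta$ and $x\notin B_\delta(y)$ we have $\nu\cdot\D r\ge0$, so $|\D V_e|\ge S$, while $\Delta V_e\le2NS/\delta\le S^q/2$. In both cases $\cL V_e\ge S^q/2\ge2N$.

By \eqref{levels}, $V_e>U_n+1$ outside the tube $T_e=\{r<C_*\delta_j\}$, where $C_*$ does not depend on $J$ or $n$. We take $J$ so large that $C_*\delta_j\le L_{j+1}/4$ for all $j\ge J$.

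\step{Step 3: Gluing.} Let $\Theta$ be smooth and convex, with $\Theta(s)=s^+$ for $|s|\ge1$ and $\Theta''>0$ in $(-1,1)$. The regularized minimum
$$
m_\eps(v,w)=v-\eps\Theta\big((v-w)/\eps\big)
$$
lies between $\min\{v,w\}-\eps$ and $\min\{v,w\}$, and equals the latter where $|v-w|\ge\eps$. Its gradient is $(1-\Theta')\D v+\Theta'\D w$. Suppose that $v,w\ge1$ are $C^{1,1}$ on the set $\{|v-w|<\eps\}$. There
\begin{multline*}
\cL m_\eps(v,w)-(1-\Theta')\cL v-\Theta'\cL w\\
\ge\frac{\Theta''}\eps|\D(v-w)|^2-C\Theta'(1-\Theta')|\D(v-w)|-C\eps ,
\end{multline*}
where $C$ depends only on the $C^1$ norms of $v$ and $w$ on that set. Now $\Theta''$ is bounded away from zero wherever $\Theta'(1-\Theta')$ is. So the negative part of the right hand side tends to zero uniformly as $\eps\to0$.

Starting from $W=U_n$, replace $W$ by $m_{\eps_e}(W,V_e)$ successively for all edges of generations $J,\dots,n-1$, taken in a fixed order of increasing generation. Call the result $u_n$. The step for $e$ changes $W$ only in $T_e$. For $\eps_e$ small we have the following facts.
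\begin{itemize}
\item The ball $B_{\delta_j}(y)$ is not affected. If $j=J$ it lies outside $\Omega$. If $j>J$, then by \eqref{levels} $V_e$ exceeds there, by a fixed amount, the function of the parent edge, and hence exceeds $W$.
\item Each cusp $y'\in X_n$ disappears when its edge is glued, since $V_e\le3<4\le U_n$ near $y'$ and no other tube reaches $y'$.
\item For $n\ge j+2$, $U_n$ is bounded in $C^2(T_e)$ independently of $n$. So $\eps_e$ can be chosen independent of such $n$.
\end{itemize}
Choosing the $\eps_e$ so that the total loss is small, we get $u_n\in C^{1,1}(\overline\Omega)$ with $1\le u_n\le C$ and $\cL u_n\ge1$ a.e. Moreover $u_n$, $\D u_n$ and $\cL u_n$ converge in $L^\infty$ away from $\{x_N=0\}$.

\step{Step 4: Conclusion.} At each point, $\D u_n$ is a convex combination of $\D U_n$ and of the $\D V_e$ for the tubes containing that point. For a tube of generation $j$ we have $|T_e|\le CL_j\delta_j^{N-1}$. Using $|\D U_n|^q\le C\varrho^{-q'}$ and $q'<q$, we get
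$$
\int_{T_e}\big(|\D V_e|^q+|\D U_n|^q+L_j^{-2}\big)\le CL_j\delta_j^{N-1-q}.
$$
Let $\zeta(x_N)$ be a cut-off function equal to $1$ for $|x_N|\le\eta$ and to $0$ for $|x_N|\ge2\eta$, with $|\zeta''|\le C\eta^{-2}$. Summing over the tubes that meet its support,
$$
\int_\Omega\zeta\,\big|g[u_n]-g[U_n]\big|+\Big|\int_\Omega(u_n-U_n)\zeta''\Big|\le C\sum_{L_j\le C\eta}L_j^{1-d+b(N-1-q)}.
$$
By \eqref{bd} the right hand side tends to zero with $\eta$. Hence \eqref{conc} holds in $\Omega$ with $u_n$ in place of $U_n$.

Its first part shows that $f_n=\cL u_n+\lambda u_n\ge1$ converges in $L^1(\Omega)$ to some $f$. Let $u=\lim u_n$. The second part shows that, along a subsequence, $g[u_n]$ converges weakly to $g[u]\,dx+\mu$, where $\mu\ne0$ is a nonnegative measure carried by the Cantor set in $\{x_N=0\}$. Thus
$$
-\Delta u+\lambda u+g[u]=f-\mu ,
$$
and $u$ is not a weak solution of \eqref{stat}.

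Finally, mollify each $u_n$ at a sufficiently small scale, in a slightly smaller domain. Since $u_n\in C^{1,1}$ and $f_n\ge1$, this gives smooth solutions with positive data and the same limits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AP} N. Alaa, M. Pierre, \emph{Weak solutions of some quasilinear elliptic equations with data measures}, SIAM J. Math. Anal. 24 (1993), 23--35.

\bibitem{BS} P. Bella, M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{BBM} A. Bensoussan, L. Boccardo, F. Murat, \emph{On a nonlinear partial differential equation having natural growth terms and unbounded solution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 347--364.

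\bibitem{BD} M.-F. Bidaut-V\'eron, N. A. Dao, \emph{Initial trace of solutions of Hamilton--Jacobi parabolic equation with absorption}, arXiv:1407.4442.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Strongly nonlinear elliptic equations having natural growth terms and $L^1$ data}, Nonlinear Anal. 19 (1992), 573--579.

\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\rn$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.

\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta, D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA 22 (2015), 1287--1317.

\bibitem{CPT} P. Cardaliaguet, A. Porretta, D. Tonon, \emph{Sobolev regularity for the first order Hamilton--Jacobi equation}, arXiv:1411.0227.

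\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{Ci} M. Cirant, \emph{On the improvement of H\"older seminorms in superquadratic Hamilton--Jacobi equations}, arXiv:2208.00082.

\bibitem{CG1} M. Cirant, A. Goffi, \emph{On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 240 (2021), 1521--1534.

\bibitem{CG2} M. Cirant, A. Goffi, \emph{Maximal $L^q$-regularity for parabolic Hamilton--Jacobi equations and applications to mean field games}, ar\-Xiv:2007.14873.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi, \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. 14 (2008), 211--232.

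\bibitem{Do} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem{Ko} F. Kong, \emph{Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems}, arXiv:2608.25066.

\bibitem{KZ} F. Kong, X. Zeng, \emph{Maximal regularity and existence for superquadratic parabolic Hamilton--Jacobi equations: the endpoint case}, arXiv:2609.33798.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Le} T. Leonori, \emph{Large solutions for a class of nonlinear elliptic equations with gradient terms}, Adv. Nonlinear Stud. 7 (2007), 237--269.

\bibitem{LP} T. Leonori, F. Petitta, \emph{Local estimates for parabolic equations with nonlinear gradient terms}, Calc. Var. Partial Differential Equations 42 (2011), 153--187.

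\bibitem{Li} P.-L. Lions, \emph{R\'esolution de probl\`emes elliptiques quasilin\'eaires}, Arch. Rational Mech. Anal. 74 (1980), 335--353.

\bibitem{Po} A. Porretta, \emph{Existence results for nonlinear parabolic equations via strong convergence of truncations}, Ann. Mat. Pura Appl. 177 (1999), 143--172.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}

\end{document}
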